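\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\begin{document}
\title{\bf Niven numbers, sturdy numbers and Mersenne divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inverse theorem, valid for every odd $k$, for the number of powers of $2$ needed to represent all residues modulo $k$. It shows that, for large odd $k$, the minimal binary Niven number $a_k$ can exceed $2^kk^{3/4+\varepsilon}$ only if $k$ has a Mersenne divisor larger than $k^{3/4}$. We then characterize almost all of Stolarsky's sturdy numbers and count them asymptotically, with a power saving in the error term. In particular, there are $(217/17+o(1))3^N$ sturdy numbers up to $8^N$.
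\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:} 11A63, 11B30, 11N25.\\
\textbf{Key Words:} sum of digits, Niven numbers, sturdy numbers, entropy.}

\section{Motivation}

Let $s(k)$ be the binary digit sum of $k$. Fredricksen, Ionascu, Luca and St\u anic\u a \cite{FILS} introduced the {\em minimal Niven number} $a_k$, the least positive multiple of $k$ with digit sum $k$. They proved that $2^k-1\le a_k<2^{k+1}k$, and that the upper bound has the right order when $k$ is a Mersenne prime. Their work is based on Waring's problem for powers of $2$. For odd $k$, let $w(k)$ be the least $m$ such that every class modulo $k$ contains a positive integer with digit sum at most $m$.

The zero class had been considered earlier. Let $M(k)$ be the least digit sum of a positive multiple of $k$. Stolarsky \cite{St} calls $k$ {\em sturdy} if $M(k)=s(k)$. Thus $45$ is sturdy, while $13$ is not, since it divides $65$. The set $\cS$ of sturdy numbers has density zero (see Schmidt \cite{Sc}, and Dartyge, Luca and St\u anic\u a \cite{DLS} for a stronger statement). Elsholtz \cite{El} showed that $M(p)\le7$ for almost all primes, and Ionascu, Luca and Merino \cite{ILM} showed that the average of $M(k)$ up to $x$ is $O((\log\log x)^3)$. Algorithms and tables are given by Clokie et al.\ \cite{CL}.

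There is one obvious reason for these functions to be large: if $e_k$ is the largest $e$ with $2^e-1\mid k$, then $M(k)\ge e_k$. In this paper we prove two converses. The first has no exceptions. Theorems~\ref{core} and \ref{inverse} give a set of only $2^{o(n)}$ integers such that every odd $k<2^n$ has a divisor $d$ in this set with
\[
e_k\le M(k)\le w(k)\le\max\{e_k,\tfrac34\log_2 d\}+o(n).
\]
Corollary~\ref{niven} draws the consequence for $a_k$. The second converse is exact. Put
\[
\cM=\{k\ge1:\ 2^{s(k)}-1\text{ divides }k\}\subset\cS,\qquad
\alpha=\frac{\log3}{\log8}=0.5283\ldots.
\]
Theorem~\ref{sturdy} says that almost every sturdy number belongs to $\cM$. More precisely, for some $c>0$,
\[
\#\cS(x)=\#\cM(x)+O(x^{\alpha-c}),\qquad\#\cM(x)\asymp x^\alpha,\qquad
\#\cS(8^N)\sim\frac{217}{17}\,3^N.
\]
The divisor $d$ comes from a polynomial Freiman--Ruzsa theorem for dilation invariant random variables, proved in Section~\ref{s:pfr} by extending the method of Gowers, Green, Manners and Tao \cite{G1,G2}. We treat base $2$ only.

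Logarithms and entropies are taken to base $2$. We put $\mathcal A(x)=\mathcal A\cap[1,x]$ and $\mathbf e(z)=\exp(2\pi iz)$, and $t_k$ is the order of $2$ modulo an odd $k$. The symbol $o(n)$ refers to $n\to\infty$ and is uniform in $k<2^n$. We allow negative powers of $2$ modulo $k$, and extend the subadditive function $s$ to nonnegative dyadic rationals; multiplying by a power of $2^{t_k}$ clears denominators. We often use the fact that at most $2^{h(\rho)n}$ binary words of length $n$ have at most $\rho n$ ones, where $\rho\le1/2$ and $h$ is the binary entropy function.

\section{Elementary bounds}

The first lemma uses the gap filling device of \cite[Lemma 1]{FILS}.

\begin{lem}\label{ak}
For odd $k>3$ we have $a_k<2^{k+w(k)}$.
\end{lem}
\begin{proof}
It suffices to write $2^{k+m}-1$ modulo $k$ as a sum of exactly $m$ distinct powers $2^j$ with $0\le j<k$, for some $m\le w(k)$, and to subtract them. If $t_k>k/2$, then $k$ is a prime power with primitive root $2$. Every class is then a sum of two distinct units, so $m=2\le w(k)$ works.

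Let $t_k\le k/2$ and $m=w(k)\le\log(k+1)\le t_k$. Represent the class by a nonempty set of at most $m$ exponents modulo $t_k$, merging equal exponents if necessary. If $j$ is present and $j-1,\ldots,j-i$ are absent, we may replace $j$ by $j-1,\ldots,j-i,j-i$. Using each gap at most once, we can raise the number of terms to any value up to $t_k$, with no exponent occurring more than twice. These exponents lift to distinct integers in $[0,2t_k)$.
\end{proof}

Given $e$, a {\em column} is a class of digit positions modulo $e$. The inequality in the next lemma is in \cite{St}.

\begin{lem}\label{columns}
Let $0<k<2^n$ be a multiple of $2^e-1$. Then $s(k)\ge e$. The multiples with $s(k)=e$ are the integers having exactly one digit $1$ in each column, and $k$ differs in at most $3(s(k)-e)$ digits from such an integer below $2^n$.
\end{lem}
\begin{proof}
Replace two ones in a column by a single one in the next column, as long as this is possible. The class modulo $2^e-1$ is preserved, so we finish with exactly one $1$ in every column. There were $s(k)-e$ steps, and each changed the column counts by at most $3$ in total.
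\end{proof}

If $n_j$ is the number of positions of $[0,n)$ in column $j$, it follows that
\begin{equation}\label{product}
\#\{k\in\cM:\ k<2^n,\ s(k)=e\}=\prod_{j<e}n_j\le\min\{3^{n/3},(n/e)^e\}.
\end{equation}
This is at most $2^{n/2}$ unless $n/4\le e\le n/2$. In that range, for $n=3N$ and $i\ge0$, the product is $3^N(8/9)^i$ if $e=N+i$, and $3^N(64/81)^i$ if $e=N-i$. Since $9+64/17=217/17$, we get
\begin{equation}\label{Mcount}
\#\cM(8^N)=\frac{217}{17}\,3^N+O(N8^{N/2}),\qquad\text{and so}\qquad\#\cM(x)\asymp x^\alpha.
\end{equation}

\section{Dilation invariant random variables}\label{s:pfr}

For independent random variables in a finite abelian group, or for their laws, put
\[
\Delta(Y,Z)=H(Y-Z)-\tfrac12H(Y)-\tfrac12H(Z),\qquad N(Y,Z)=H(Y+Z)-H(Z).
\]
We use the following facts from \cite{Tao} and \cite[Appendix A]{G1}. Both quantities are nonnegative. The Ruzsa distance $\Delta$ satisfies the triangle inequality, and $\Delta(Y,Y)=0$ only if $Y$ is uniform on a coset of a subgroup. The Kaimanovich--Vershik inequality is the first of the following, and it implies the other two:
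\begin{equation}\label{KV}
\begin{gathered}
N(Y,Z+Z')\le N(Y,Z),\qquad N(Y+Y',Z)\le N(Y,Z)+N(Y',Z),\\
N(Y,Z)\le N(Y,Y')+N(Y',Z).
\end{gathered}
\end{equation}
In particular, the entropy of a sum of $m$ independent copies of a variable is concave in $m$. Finally, let $A,B$ be arbitrary, and let $A^*$ be a conditionally independent copy of $A$ given $A+B$. The entropic Balog--Szemer\'edi--Gowers lemma says that
\begin{equation}\label{BSG}
H(A+A^*\mid A+B)-H(A\mid A+B)\le3I(A:B)+2H(A+B)-H(A)-H(B).
\end{equation}

\begin{thm}\label{pfr}
Let $X$ take values in an abelian group $G$ of odd order, and suppose that $2X$ has the same law as $X$. Then there is a subgroup $\Gamma$ whose uniform law $U_\Gamma$ satisfies
\[
\Delta(X,U_\Gamma)\ll H(X+X')-H(X).
\]
Here $X'$ is an independent copy of $X$, and the implied constant is absolute.
\end{thm}

The penalized minimization, the comparison of sums with fibres, and the use of \eqref{BSG} below come from \cite{G1,G2}. Those papers conclude by using bounded torsion, which is not available here. We minimize over invariant mixtures of laws instead, and conclude differently.

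\begin{proof}
A {\em mixture} $\bY$ is a Borel probability measure on the set of laws on $G$. To take a sample $Y$, we first draw a law, called the {\em label}, and then draw $Y$ from it. All entropies are understood to be conditional on all labels. Independent samples define $H(\bY)$, $\Delta(\bY,\bY')$ and $N(\bY,\bY')$, and we put $\Delta(\bY)=\Delta(\bY,\bY)$. A mixture is {\em invariant} if multiplication by $2$ and by $-1$ preserves it. If $A,B,\ldots$ are integer linear forms in independent samples of invariant mixtures, then the conditional law of $A$, given $B,\ldots$ and the labels, defines an invariant mixture $(A\mid B,\ldots)$.

Let $\bX^0$ give equal weight to the laws of $X$ and $-X$. With $\kappa=H(X+X')-H(X)=\Delta(X,-X)$, we have $\Delta(\bX^0)\le2\kappa$. Let $j$ be a large power of $2$, and let $\eta>0$ be small in terms of $j$; both will be absolute constants. By compactness, some invariant $\bX$ minimizes $\Delta(\bX)+\eta\Delta(\bX^0,\bX)$ among invariant mixtures. Then $\Delta(\bX^0,\bX)\le2(1+1/\eta)\kappa$. It suffices to prove that $D=\Delta(\bX)$ vanishes, since almost every label is then uniform on a coset.

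We write $\lesssim$ and $\approx$ for relations holding up to $O_j(\eta D)$. Call an invariant $\bY$ {\em near} if $\Delta(\bX,\bY)=O_j(D)$. By minimality, $\Delta(\bY)\gtrsim D$ for every near $\bY$. For independent samples $Y_i$ of $\bY$, define $\Sigma\bY=(Y_1+Y_2)$ and $\Phi\bY=(Y_1\mid Y_1+Y_2)$. Then
\begin{equation}\label{SF}
H(\Sigma\bY)=H(\bY)+\Delta(\bY),\qquad H(\Phi\bY)=H(\bY)-\Delta(\bY).
\end{equation}
Both mixtures are within $\frac32\Delta(\bY)$ of $\bY$, so they are near if $\bY$ is. Also,
\[
H(\Sigma\Phi\bY)=H(Y_1+Y_2\mid Y_1+Y_3,Y_2+Y_4)\le H(Y_1+Y_2\mid Y_1+\cdots+Y_4)=H(\Phi\Sigma\bY),
\]
which means that $\Delta(\Sigma\bY)+\Delta(\Phi\bY)\le2\Delta(\bY)$. Hence, for near $\bY$,
\begin{equation}\label{stable}
\Delta(\bY)\lesssim(1+\theta)D\quad\Longrightarrow\quad
D\lesssim\Delta(\Sigma\bY),\ \Delta(\Phi\bY)\lesssim(1+2\theta)D.
\end{equation}

\medskip
{\em Step 1. Weighted sums over a cube.} Put $R=2^{j-1}$ and $H_0=H(\bX)$. For $R\le r\le R+j$, take independent samples $X_\omega$ of $\bX$, where $\omega\in\{0,1\}^r$. Put
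\[
W=\sum_\omega X_\omega,\quad T_i=\sum_\omega\omega_iX_\omega,\quad
F(r,v)=H(T_1+\cdots+T_v\mid W)\quad(1\le v\le R).
\]
The sums along the edges in direction $i$ determine $W$ and all $T_l$ with $l\ne i$. So \eqref{SF} and \eqref{stable} give
\[
H(T_i\mid W,(T_l)_{l\ne i})\ge H(\Sigma^{r-1}\Phi\bX)\approx H_0+(r-2)D\approx H(\Phi\Sigma^{r-1}\bX)=H(T_i\mid W).
\]
By the chain rule, two disjoint collections of the $T_i$ have mutual information $\approx0$ given $W$. Moreover, $F(r,v)\gtrsim H_0+(r-2)D$.

The coefficients of $A=T_1+\cdots+T_v$ lie in $[0,2^j)$. Thus $A=\sum_{i<j}2^iS_i$, where each $S_i$ is a sum of some of the $X_\omega$. Let $Z=\sum_{i<j}Z_i$, where each $Z_i$ is a sum of $j2^r$ new samples, and let $f(m)$ be the entropy of a sum of $m$ samples. Data processing, invariance and concavity give
\[
\begin{aligned}
N(A,Z)&=I((X_\omega):A+Z)\le I\bigl((X_\omega):(2^iS_i+Z_i)_{i<j}\bigr)
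\le\sum_iN(2^iS_i,Z_i)\\
&=\sum_iN(S_i,Z_i)\le j\bigl(f((j+1)2^r)-f(j2^r)\bigr)\\
&\le2\bigl(f(j2^r)-f(j2^{r-1})\bigr)\approx2D.
\end{aligned}
\]
Since $H(Z)\approx H_0+(r+2\log j)D$, we obtain
\begin{equation}\label{Fbound}
H_0+(r-2)D\lesssim F(r,v)\le H(A+Z)\lesssim H_0+(r+2\log j+2)D.
\end{equation}
The last bound also shows that any mixture $(A\mid\cdots)$ of entropy at least $H_0-O_j(D)$ is near.

\medskip
{\em Step 2. A mixture of approximate subgroups.} Put $\varepsilon=(2\log j+4)/(j-1)$. Applying \eqref{Fbound} to $F(R+i,2^i)$ for $0\le i<j$, we find $r,v$ with
\[
F(r+1,2v)\lesssim F(r,v)+(1+\varepsilon)D.
\]
On the $r$-cube, put $A=T_1+\cdots+T_v$ and $B=T_{v+1}+\cdots+T_{2v}$. Splitting the $(r+1)$-cube along its last coordinate gives
\[
F(r,2v)+D\lesssim H(\Sigma(A+B\mid W))\le F(r+1,2v),
\]
\[
H(\Sigma(A\mid W))\le F(r+1,v)\lesssim F(r+1,2v),
\]
where the last step uses the approximate independence from Step 1. Thus $F(r,2v)\lesssim F(r,v)+\varepsilon D$.

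Let $\bY=(A\mid A+B,W)$. Then $H(\bY)\approx2F(r,v)-F(r,2v)\gtrsim F(r,v)-\varepsilon D$, so $\bY$ is near. Since $H(\Sigma\bY)\le H(\Sigma(A\mid W))$, we have $\Delta(\bY)\lesssim(1+2\varepsilon)D$. By \eqref{BSG}, the label $\mu$ of $\bY$ satisfies $\E N(\mu,\mu)\lesssim2\varepsilon D$. The triangle inequality then gives $\E N(-\mu,\mu)\lesssim4\varepsilon D$, where $-\mu$ is the reflected law.

\medskip
{\em Step 3. Conclusion.} Take $\eta$ so small that all errors $O_j(\eta D)$ are at most $\varepsilon D$. Let $Y_1,\ldots,Y_4$ be independent samples of $\bY$, with labels $\mu_i$. Let $\mu_{il}$ be the law of $Y_i$ given $Y_i+Y_l$, and let $\nu$ be the law of $Y_1+Y_2$ given $Y_1+\cdots+Y_4$. Here the labels are shared, but, given the labels, the value conditioned on is drawn independently for each of these random laws.

Write $\sigma\prec\tau$ if $\E N(\sigma,\tau)=O(\varepsilon D)$. By \eqref{KV}, this relation is transitive, survives convolving $\tau$ with another law, and passes from $\sigma,\sigma'$ to $\sigma*\sigma'$. Conditioning does not increase entropy, and $\mu_{il}$ is also a translate of a conditional law of $-Y_l$. So Step 2 gives $\pm\mu_{il}\prec\mu_i$ and $\pm\mu_{il}\prec\mu_l$. If $E$ is drawn from $\sigma\in\{\mu_{13},\mu_{24},\mu_{14}\}$, then, conditioning also on $\sigma$,
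\[
\begin{aligned}
\E N(\sigma,\nu)&=H(Y_1+Y_2+E,\,Y_3+Y_4-E)-H(Y_1+Y_2)-H(Y_3+Y_4)\\
&\le\E N(\sigma,\mu_1*\mu_2)+\E N(-\sigma,\mu_3*\mu_4).
\end{aligned}
\]
Hence $\mu_{14}\prec\nu$ and $\mu_{13}*\mu_{24}\prec\nu$. The two sides of the last relation have mean entropies $H(\Sigma\Phi\bY)$ and $H(\Phi\Sigma\bY)$, both equal to $H(\bY)+O(\varepsilon D)$ by \eqref{stable}. So that relation can be reversed, and
\[
\mu_{14}\prec\nu\prec\mu_{13}*\mu_{24}\prec\mu_2*\mu_3.
\]
The two ends are independent, so $N(\Phi\bY,\Sigma\bY)=O(\varepsilon D)$. Adding eight samples of $\Phi\bY$ and using \eqref{KV}, we get $H(\Sigma^3\Phi\bY)\le H(\Sigma\bY)+O(\varepsilon D)$. By \eqref{SF} and \eqref{stable}, this says that $2D\le D+O(\varepsilon D)$, with an absolute implied constant. For large $j$, this forces $D=0$.
\end{proof}

\section{The core of an odd integer}

For odd $k$, let $X_m\in\Z/k\Z$ be a sum of $m$ independent uniformly distributed elements of the multiplicative group generated by $2$.

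\begin{thm}\label{core}
There is a set $\cD_n$ of $2^{o(n)}$ integers with the following property. For every odd $k<2^n$ there are a divisor $d\in\cD_n$ of $k$ and an integer $m$, with $\sqrt n\le m=o(n)$, such that
\[
H(X_m\bmod d)=o(n),\qquad H(X_m)\ge\log(k/d)-o(n).
\]
\end{thm}
\begin{proof}
Put $\lambda=\log\log\log n$. Since $H(X_m)$ is nondecreasing and at most $n$, some $m\in[n/\lambda^2,n/\lambda]$ satisfies $H(X_{2m})-H(X_m)\ll n/\log\lambda$. Theorem~\ref{pfr} gives a subgroup $\Gamma=d\Z/k\Z$ with
\[
\Delta(X_m,U_\Gamma)=H(X_m\bmod d)+\tfrac12\log(k/d)-\tfrac12H(X_m)\le T,
\]
where $T$ is a constant multiple of $n/\log\lambda$. As $H(X_m)\le H(X_m\bmod d)+\log(k/d)$, both estimates follow, with error $2T$.

It remains to restrict $d$, and for this we work modulo $d$. If $g$ is any random power of $2$, independent of $X_m$, then $H(2^lg+X_m)$ does not depend on $l$. Averaging over $l$ and using concavity gives
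\[
N(g,X_m)\le H(X_{m+1})-H(X_m)\le H(X_m)/m.
\]
Put $B=\lceil2^{5T/m}\rceil$ and $Y=\sum_{i<m}2^{iB+j_i}$, with the $j_i$ independent and uniform in $[0,B)$. By \eqref{KV}, $H(Y\bmod d)\le4T<m\log B$. Therefore $d$ divides the difference of two distinct values of $Y$. Over all $m$, there are $2^{o(n)}$ such differences. Each has at most $2^{\lambda^2}n=o(n\log n)$ digits, and hence $2^{o(n)}$ divisors, by the maximal order of the divisor function. Let $\cD_n$ consist of all these divisors.
\end{proof}

We fix one such pair $d,m$ for each $k$ and $n$, and call $d$ the {\em core} of $k$. For a positive integer $P$ we put $d_P=d/\gcd(d,P)$.

\begin{lem}\label{cover}
Given $P$, there is an integer $y$ such that every $x\equiv y\pmod{\gcd(k,P)}$ has a representation
\[
x\equiv b+P(E+z)\pmod k.
\]
Here $b>0$, $b\equiv y\pmod d$, $E\in2^{-n}\Z\cap[0,1)$, $s(b)+s(E)=o(n)$ uniformly in $P$, and $z$ is an integer with $0\le z<8d_P$. In particular, $E$ takes only $2^{o(n)}$ values.
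\end{lem}
\begin{proof}
Put $k_1=k/\gcd(k,P)$ and $d'=d_P\gcd(k,P)$, so that $d\mid d'\mid k$. By Theorem~\ref{core}, $H(X_m\mid X_m\bmod d')\ge\log(k/d')-o(n)$. So some class $y_0$ modulo $d'$ contains $(k/d')2^{-o(n)}$ values of $X_m$. Write them as $y_0+Pv$, where $0\le v<k_1$ and $d_P\mid v$. Choose $p$ with $2^p\le k/d'=k_1/d_P<2^{p+1}$. As $d_P$ is odd, the numbers $v$ occupy a set $A\subset\Z/2^p\Z$ of density $2^{-o(n)}$.

Let $f(u)$ be the least digit sum of an $E'\in[0,2^p)$ with $u-E'\in A$. Then $f(u+2^i)\le f(u)+1$. Reveal the digits of a uniform $u$ from the lowest one upward. Given $u\bmod2^i$, adding $2^i$ interchanges the two possible classes modulo $2^{i+1}$, so the two conditional means of $f$ differ by at most $1$. The Azuma--Hoeffding inequality gives $\Pr(f=0)\le\exp(-2(\E f)^2/n)$, whence $\E f=o(n)$. Averaging $f(u')+f(u-u')$ over $u'$, we see that every class modulo $2^p$ has the form $v+v'+E'$ with $0\le E'<2^p$ and $s(E')=o(n)$.

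Thus every integer $u\in[3k_1,4k_1)$ equals $v+v'+E'+2^pz$ with $0\le z<8d_P$. Take $y\equiv2^{1-p}y_0\pmod k$, write $x\equiv y+2^{-p}Pu$, and put $E=2^{-p}E'$. The remaining term $b\equiv2^{-p}(y_0+Pv+y_0+Pv')$ is a sum of $2m$ powers of $2$.
\end{proof}

\section{Large $w(k)$ forces a Mersenne divisor}

Fix a small $\delta>0$, and put $\beta=\lfloor\delta n\rfloor$ and $L=\lceil\log d\rceil+3$. In this section $n$ is large in terms of $\delta$, and implied constants are absolute.

For $\xi\in\mathbb Q/\Z$ of odd order and $i\in\Z$, let $\xi_i\in(-1/2,1/2)$ represent $2^i\xi$, computed in the group generated by $\xi$. We call $\xi$ {\em quiet} on $[i,i')$ if $|\xi_i|\le2^{i-i'-2}$. Let $J$ be the disjoint union of $[0,L+\ell)$, where $\ell\ge0$, and at most two further intervals of integers. We call $j\in[\beta,L]$ {\em bad} if some nonzero $\xi\in d^{-1}\Z/\Z$, its {\em witness}, is quiet on $[0,j-\beta)$, on $[j,L+\ell)$, and on the further intervals.

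\begin{lem}\label{bad}
If $B$ multiples of $\beta$ are bad, then $w(k)\le\frac12(\#J+B\beta)+O(\beta)$.
\end{lem}
\begin{proof}
Fix a class $x$, and let $Y$ have independent uniform digits at the positions of $J\setminus[0,L)$ and zeros elsewhere. Lemma~\ref{cover}, with $P=1$, gives $x-Y\equiv b+E+z$ with $z<2^L$. The number $Z=Y+z$ is uniform on $2^{\#J-L}$ values, and these lie in $2^{o(n)}$ classes modulo $d$.

Suppose that $j$ is not bad, and prescribe the digits of $Z$ in $[j-\beta,j)$. The rest of $Z$ is a sum of terms $2^iu$ with $0\le u<2^{i'-i}$, one for each of at most four intervals $[i,i')$. We count the choices in a given class modulo $d$ with the weights $\psi(2^{i-i'}u)$. Here $\psi\ge0$ is a fixed Schwartz function, $\psi\ge1$ on $[0,1]$, and $\widehat\psi$ is supported in $[-1/4,1/4]$. By Poisson summation, $\sum_u\psi(2^{i-i'}u)\mathbf e(u\xi_i)$ vanishes unless $\xi$ is quiet on $[i,i')$. So only $\xi=0$ contributes, and the count is $O(2^{\#J-\beta}/d)$.

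Each pattern on $[j-\beta,j)$ therefore has probability at most $2^{-\beta+o(n)}$. The expected digit sum of that block is then $\beta/2+o(n)$. Summing over the blocks of $[0,L)$ and the digits of $Y$ gives the required bound for $\E s(Z)$.
\end{proof}

\begin{thm}\label{inverse}
Every odd $k<2^n$, with core $d$, satisfies
\[
w(k)\le\max\{e_k,\tfrac34\log d\}+o(n).
\]
\end{thm}
\begin{proof}
Let $K$ be a large absolute integer constant. As $\delta$ is arbitrary, it suffices to assume that
\begin{equation}\label{large}
w(k)>\tfrac34L+K\beta
\end{equation}
and to prove that $w(k)\le e_k+O(\beta)$. For any $J$, the witness of a bad $j$ satisfies
\begin{equation}\label{witness}
|\xi_0|\le2^{\beta-j-2},\quad|\xi_j|\le2^{j-L-\ell-2},\quad
q:=2^j\xi_0-\xi_j\in\Z,\quad0<|q|\le2^\beta.
\end{equation}
Here $q\ne0$ because $|2^j\xi_0|\ge2^j/d>2|\xi_j|$.

\medskip
{\em Step 1. A small multiple of $d$ has a long run of equal digits.} Take $J=[0,L+\ell)$ with $\ell=\lceil L/2\rceil+K\beta$. By Lemma~\ref{bad} and \eqref{large}, some $j$ is bad, and we may assume that $\xi_0>0$. Write the odd parts of $d\xi_0$ and $d\xi_j$ as $cu$ and $cv$, with $c,u>0$ and $\gcd(u,v)=1$. Since $|d\xi_j|<2^j$, the odd part of $qd$ is $cP$, where
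\[
P=u2^e-v,\qquad e\ge1,\qquad|v|<u2^{e-1}.
\]
Thus $d\mid cP$ and $cP\le2^\beta d$. Put $U=\lceil\log(cu)\rceil$ and $V=\lceil\log|cv|\rceil$. By \eqref{witness}, $U+V\le L+\beta-\ell$. Therefore
\begin{equation}\label{sizes}
|L-e-U|\le\beta,\qquad U+V\le L/2,\qquad e\ge U+2V+K\beta.
\end{equation}
The numbers $c,u,v,e$ stay fixed from now on. Every $\xi\in d^{-1}\Z/\Z$ satisfies
\begin{equation}\label{relation}
cu\,\xi_{i+e}\equiv cv\,\xi_i\pmod1.
\end{equation}

\medskip
{\em Step 2. We have $u=|v|=1$.} Suppose not. We construct a set $J$ with $\#J=L+U+V+O(\beta)$ and at most two bad multiples of $\beta$. By Lemma~\ref{bad} and \eqref{sizes}, this contradicts \eqref{large}.

Let $\ell\ge10\beta$, and call $j$ {\em central} if $V+2\beta\le j\le e+\ell-\beta$. For the witness of a central bad $j$, multiplying \eqref{witness} by $cP$ gives
\[
cP\xi_j\equiv qcv\pmod{2^{\min(j,e)}},\qquad|cP\xi_j|\le2^{j-\ell+\beta-5}.
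\]
Both sides of the congruence are smaller than half the modulus in absolute value, so they are equal. Hence $j\ge V+\ell-\beta$ and $P\xi=0$. With $q'=q2^{e-j}$ we have
\begin{equation}\label{central}
\xi_0=q'u/P,\qquad\xi_e\equiv q'v/P\pmod1,\qquad|q'|\le2^{e-V-\ell+2\beta}.
\end{equation}
As $u$ is odd, $q'$ is a nonzero integer, and its odd part has absolute value at most $2^\beta$. Let $r\ge1$ be least with $\max(u,|v|)^r>2^\beta$. If $r>1$, this power is at most $2^{2\beta}$.

Assume first that $|v|>u$. Take $\ell=U+10\beta$ and the further interval $[V-e,2V-e)$. If $r>1$, add $[V-re,V-re+2\beta)$. The intervals are disjoint by \eqref{sizes}, and every $j\in[V+2\beta,L]$ is central. For a central bad $j$, the relation $P\xi=0$ gives
\[
v^r\xi_{V-re}\equiv u^{r+1}2^Vq'/P\pmod1.
\]
The left side has absolute value at most $1/4$ by quietness. So does the right side, by \eqref{central} and the bounds $u^r\le2^{U+2\beta}$ and $u/P\le2^{1-e}$. The two sides are thus equal, so $v^r\mid q'$, which is impossible. For a bad $j\le V$ we have
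\[
|cu\,\xi_V|\le2^{U+V-L-\ell-2}<2^{V-L}<|cv\,\xi_{V-e}|\le1/4,
\]
contrary to \eqref{relation}. So all bad $j$ lie in $(V,V+2\beta)$.

Assume next that $u>|v|$. Take $\ell=V+10\beta$ and the further interval $[2e,2e+U)$. If $r>1$, add $[(r+1)e,(r+1)e+2\beta)$. These intervals are again disjoint. Since $|\xi_j|\ge1/d$, every bad $j$ is at least $\ell$. If it is central, then
\[
u^r\xi_{(r+1)e}\equiv v^{r+1}q'/P\pmod1.
\]
As before, now using $|v|^r\le2^{V+2\beta}$, the two sides are equal, and we get the impossible relation $u^r\mid q'$. If it is not central, then $j>e+V+9\beta$. Both sides of $cu\,\xi_{2e}\equiv cv2^e\xi_0$ then have absolute value at most $1/4$, so they are equal and $u\mid d\xi_0$. But $0<|d\xi_0|\le2^{U-V-7\beta}<u$. So in this case no $j$ is bad.

\medskip
{\em Step 3. We have $P=2^e-1$ and $P\mid k$.} Now $P=2^e-v$ with $v=\pm1$, and $d_P\mid c$. Put $C=\lceil\log d_P\rceil+3$. By \eqref{sizes}, $2C\le e$ and $e+C\le L+O(\beta)$. Put $g=\lceil1/\delta\rceil$ and $Y_0=\sum_{0\le i\le n/g}2^{-ig}$. If $E$ is as in Lemma~\ref{cover}, then $Y_0\pm E\ge0$. Working in blocks of $g$ digits, we see that $s(Y_0\pm E)\le s(Y_0)+gs(E)=O(\beta)$.

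Fix a class $x$, and let $y$ be given by Lemma~\ref{cover}. Choose integers $Y^+,Y^-\ge0$ such that $x'=x-Y_0-2^{2C}-Y^+-2^eY^-$ is congruent to $y$ modulo $\gcd(k,P)$. Take $z'$ uniform in $[0,2^C)$, and apply the lemma to $x'-P2^Cz'$. With $Z=z+2^Cz'<2^{2C}$ we get
\begin{equation}\label{rep}
x\equiv b+(Y_0-vE)+2^eE+(Y^++2^{2C}-vZ)+2^e(Y^-+Z)\pmod k,
\end{equation}
and all five terms are nonnegative.

Since $b$ is fixed modulo $d$, the number $Z$ lies in $2^{o(n)}$ classes modulo $d_P$. So each value of $z$ has probability at most $2^{-C+o(n)}$. In each of the last two brackets of \eqref{rep}, the digits in $[0,C)$ determine $z$, and those in $[C,2C)$ determine $z'$ up to a carry. Each of these four blocks therefore has expected digit sum $C/2+o(n)$. It follows that $x$ has a positive representative with digit sum at most
\[
2C+\sigma+O(\beta),
\]
where $\sigma$ counts the ones of $Y^+$ and $Y^-$ at positions at least $2C$.

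If $P=2^e+1$, then a class $Y\in[0,2^e)$ is represented by both $(Y^+,Y^-)=(Y,0)$ and $(0,(2^e-1-Y)+2)$, and the class $2^e$ by $(0,1)$. So we can arrange that $\sigma\le\frac12(e-2C)+1$.

If $P=2^e-1$, we take $Y^-=0$, and there are $c_1=P/\gcd(k,P)$ choices of $Y^+\in[0,P)$. The digit of $Y^+$ at position $i<e$ is $1$ exactly when the fractional part of $2^{e-1-i}Y^+/P$ is at least $1/2$. These fractional parts are $c_1$ equally spaced points. If $c_1>1$, then at most $(c_1+1)/2\le2c_1/3$ of them qualify, so some choice has $\sigma\le\frac23(e-2C)$.

In both of these cases $w(k)\le\frac23(e+C)+O(\beta)$, contrary to \eqref{large}. Hence $P=2^e-1$ divides $k$. The trivial bound $\sigma\le e-2C$ now gives $w(k)\le e+O(\beta)\le e_k+O(\beta)$.
\end{proof}

\begin{cor}\label{niven}
Let $\varepsilon>0$. Every sufficiently large odd $k$ satisfies
\[
a_k\le2^kk^\varepsilon\max\{2^{e_k}-1,\ k^{3/4}\}.
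\]
Moreover, if $M(k)\ge(3/4+\varepsilon)\log k$, then $k\in\cM$.
\end{cor}
\begin{proof}
Take $n=\lceil\log k\rceil$. The first claim follows from Lemma~\ref{ak} and Theorem~\ref{inverse}. In the second, $e=e_k>\frac34\log k$, so $k=k'(2^e-1)$ with $k'\le2^e$. Then $k=(k'-1)2^e+(2^e-k')$ has digit sum $e$.
\end{proof}

\begin{rem}\rm
The constant $3/4$ cannot be lowered below $2/3$. For $k=(2^i-1)(2^{2i}+1)$, which is shown to be sturdy in \cite{CL}, the identity $(2^i+1)k=2^{4i}-1$ gives $M(k)\ge2i$ and $e_k\le4i/3$. We do not know the best constant.
\end{rem}

\section{An exact formula for $M(k)$}

An asymptotic formula for $\#\cS(x)$ requires removing the error $o(n)$ altogether. For $\xi\in\mathbb Q/\Z$ of odd order, let $\rho(\xi)$ be the proportion of $i$ in a period with $|\xi_i|>1/4$. This is the frequency with which consecutive binary digits of $\xi$ differ.

\begin{thm}\label{exact}
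Fix $0<\theta<1/400$, and let $n$ be large. Let $k=k'(2^e-1)<2^n$ be odd, with $e\ge n/4$ and core $d\le2^{e+\theta n}$. Suppose that every $\xi\in k'^{-1}\Z/\Z$ of order exceeding $2^{\theta n/2}$ has $\rho(\xi)\ge200\theta$. Then $M(k)=e$.
\end{thm}
\begin{proof}
Put $P=2^e-1$. For $0\le j<e$ and $l_j\ge0$, put $V_j=2^j(2^{el_j}-1)/P$. The integer
\[
\sum_{j<e}2^{j+el_j}=P\Bigl(1+\sum_{j<e}V_j\Bigr)
\]
has digit sum $e$. So it suffices to show that $\sum V_j$ takes every value modulo $k'$. We divide the columns into four groups, giving four probability measures on $\Z/k'\Z$.

Let the $l_j$ be independent and uniform in $[0,t_k)$. For a set $S$ of columns, put
\[
F(S)=H\Bigl(\sum_{j\in S}2^{j+el_j}\bmod k\Bigr)=H\Bigl(\sum_{j\in S}V_j\bmod k'\Bigr)\le\log k'.
\]
The first expression extends to multisets, with independent summands. By \eqref{KV}, $F$ is submodular and concave in each multiplicity. It is also invariant under cyclic shifts of the columns.

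Give the columns independent Poisson multiplicities of mean $2m/e=o(1)$, with $m$ as in Theorem~\ref{core}. Given the total number $m'$ of summands, the sum has the law of $X_{m'}$, and $m'\ge m$ with probability $1-o(1)$. The multiplicities have entropy $o(n)$. Hence
\[
\E F\ge H(X_m)-o(n)\ge\log k'-\theta n-o(n).
\]
By concavity, $\E F$ does not decrease when each multiplicity is replaced by a $0$--$1$ variable with the same mean. Let $S$ be the resulting random set, and put $\ell=\lceil\theta n\rceil$. By submodularity and cyclic invariance, the mean of $F(S\cap I)$ is a concave function of the length of the arc $I$. So deleting the columns below $\ell$ lowers $\E F$ by at most $(\ell/e)\log k'\le3\theta n+O(1)$.

We can couple two copies $S_1,S_2$ of $S\cap[\ell,e)$ so that they are disjoint. Taking expectations, we find a choice with
\[
\sum_{i=1,2}\bigl(\log k'-F(S_i)+\#S_i\bigr)\le9\theta n.
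\]
Let $\mu_i$ be uniform on the set of values of $\sum_{j\in S_i}V_j$ modulo $k'$. This set has at least $2^{F(S_i)}$ elements, so the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{l2}
\sum_\xi|\widehat\mu_1(\xi)\widehat\mu_2(\xi)|\le2^{9\theta n/2}.
\end{equation}

The columns $j<\ell$, with $l_j\in\{0,1\}$, produce every integer in $[0,2^\ell)$. Let $\mu_3$ be the law of a sum of $16$ independent uniform integers in $[0,2^{\ell-4})$. If $\xi\ne0$ has order at most $2^{\theta n/2}$, then summing a geometric series gives $\widehat\mu_3(\xi)\ll2^{-8\theta n}$.

Let $\mu_4$ be the law of $\sum V_j$ over the remaining columns, which are all but at most $11\theta n$ of them. Increasing $l_j$ by $1$ adds $2^{j+el_j}$ to $V_j$ and preserves its law. Hence
\[
|\E\,\mathbf e(\xi V_j)|\le\E|\cos\pi\xi_{j+el_j}|\le1-\tfrac14\Pr\bigl(|\xi_{j+el_j}|>\tfrac14\bigr).
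\]
For $\xi$ of larger order, this gives $|\widehat\mu_4(\xi)|\le\exp(-(e\rho(\xi)-11\theta n)/4)\le2^{-8\theta n}$.

By \eqref{l2}, the nontrivial Fourier coefficients of $\mu_1*\mu_2*\mu_3*\mu_4$ have total absolute value $o(1)$. So this measure is positive everywhere.
\end{proof}

\section{Almost all sturdy numbers belong to $\cM$}

We first show that the term $\frac34\log d$ accounts for few sturdy numbers. The moments below are estimated by a transfer operator, in the manner of Fouvry and Mauduit \cite{FM}.

\begin{lem}\label{light}
Uniformly for odd $d$, the number of multiples $0<k<2^n$ of $d$ with $s(k)\le\frac34\log d+o(n)$ is $O(2^{0.526n})$.
\end{lem}
\begin{proof}
Put $L=\lceil\log d\rceil=\gamma n$. The claim is trivial for $\gamma>1/2$. For $0<y<1$, put $g(t)=|1+y\,\mathbf e(t)|$. The number in question is at most
\[
y^{-3L/4-o(n)}\,\Pi,\qquad\text{where}\quad\Pi=\frac1d\sum_{a\bmod d}\ \prod_{j<n}g(2^ja/d).
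\]
Let $\mathcal L_r\phi(t)$ be the mean of $g^r\phi$ over the two points $t/2$ and $(t+1)/2$. Then $\mathcal L_21=\lambda_2:=1+y^2$. Put $b=2y/\lambda_2$, $z=\cos\pi t$ and $\phi(t)=1+\kappa\cos2\pi t=1-\kappa+2\kappa z^2$. On $[0,1]$, the binomial series shows that the even part of $(1+x)^{3/2}$ is at most $1+(\sqrt2-1)x^2$, and the odd part is at most $3x/2$. Hence
\[
\mathcal L_3\phi\le\lambda_2^{3/2}\Bigl(1+\bigl((\sqrt2-1)b^2+\tfrac32\kappa b\bigr)z^2\Bigr)\le\lambda_3\phi,
\]
provided that $(\sqrt2-1)b^2+\frac32\kappa b\le2\kappa/(1-\kappa)$ and $\lambda_3\ge\lambda_2^{3/2}/(1-\kappa)$. These conditions hold for
\[
(y,\kappa,\lambda_3)=(0.4,\ 0.15,\ 1.47)\quad\text{and}\quad(0.53,\ 0.217,\ 1.852).
\]
If $r_0,\ldots,r_{L-1}\in\{2,3\}$ changes value at most once, then for every $i$,
\begin{equation}\label{moment}
\frac1d\sum_a\prod_{j<L}g(2^{i+j}a/d)^{r_j}\ll\int_0^1\prod_{j<L}g(2^jt)^{r_j}dt
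=\int_0^1\mathcal L_{r_{L-1}}\cdots\mathcal L_{r_0}1\ll\prod_{j<L}\lambda_{r_j}.
\end{equation}
Indeed, the sum does not depend on $i$, and since $\log g$ is Lipschitz, the integrand varies by a bounded factor on intervals of length $1/d$.

For $\gamma\le1/3$, take $y=0.4$. H\"older's inequality on three disjoint intervals of $L$ positions gives $\Pi\ll\lambda_3^L(1+y)^{n-3L}$. The resulting exponent of $2^n$ is linear in $\gamma$. It is below $0.486$ at $\gamma=0$ and below $0.516$ at $\gamma=1/3$.

For $1/3\le\gamma\le1/2$, take $y=0.53$. Give weight $1/3$ to $[0,L)$ and $[n-L,n)$, and weight $1/6$ to $[n-2L,n-L)$ and $[L,2L)$. Each of these intervals consists of $n-2L$ consecutive positions covered with total weight $1/3$, and $3L-n$ consecutive positions covered with total weight $1/2$. H\"older's inequality with these weights and \eqref{moment} give $\Pi\ll\lambda_3^{n-2L}\lambda_2^{3L-n}$. The exponent is again linear. It is below $0.5254$ at $\gamma=1/3$ and below $0.523$ at $\gamma=1/2$.
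\end{proof}

\begin{thm}\label{sturdy}
There is an absolute constant $c>0$ such that all but $O(x^{\alpha-c})$ sturdy numbers $k\le x$ are divisible by $2^{s(k)}-1$. Consequently,
\[
\#\cS(x)=\#\cM(x)+O(x^{\alpha-c})\asymp x^\alpha,\qquad
\#\cS(8^N)=\Bigl(\frac{217}{17}+O(8^{-cN})\Bigr)3^N.
\]
\end{thm}
\begin{proof}
Lemma~\ref{columns} gives $\cM\subset\cS$, and membership in either set depends only on the odd part of $k$. In view of \eqref{Mcount}, it suffices to bound the number of odd $k<2^n$ in $\cS\setminus\cM$ by $O(3^{n/3}2^{-c'n})$, for some $c'>0$.

For such $k$ we have $s(k)=M(k)\le w(k)$. By Theorem~\ref{core} and Lemma~\ref{light}, at most $2^{0.526n+o(n)}$ of them have $s(k)\le\frac34\log d+o(n)$. This is acceptable, since $0.526<\alpha$. By Theorem~\ref{inverse}, the others satisfy
\[
e<s(k)\le e+o(n),\qquad\text{where }e=e_k.
\]
Fix $e$ and put $P=2^e-1$. By Lemma~\ref{columns}, $k=k_0+E$, where $k_0$ is counted in \eqref{product} and $E$ belongs to a fixed set of $2^{o(n)}$ integers. If $e<n/4$, this leaves at most $2^{n/2+o(n)}$ values of $k$.

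Let $e\ge n/4$, and fix $0<\theta<1/400$ with $h(200\theta)\le1/32$. Since $M(k)>e$, one of the hypotheses of Theorem~\ref{exact} fails. So $PD\mid k$ for some $D>2^{\theta n/2}$ of one of two kinds. Either $D=d_P$, which allows $2^{o(n)}$ values, or $D$ is the order of some $\xi$ with $\rho(\xi)<200\theta$.

There are $O(2^{b/16})$ integers $D\le2^b$ of the second kind. Indeed, some $2^i\xi$ has at most $400\theta b$ changes among its first $2b+1$ digits, and these digits determine a fraction of denominator at most $2^b$.

Fix $D$ and $E$, so that $k_0$ is fixed modulo $PD$. Put $b=\lfloor\frac14\log D\rfloor\le e$. In each column $j<b$ with $n_j\ge2$, identify the positions $j$ and $j+e$. Two different $k_0$ that agree after this identification differ by $Pz$ with $0<|z|<2^b\le D$, so they are incongruent modulo $PD$. Since $\max(r-1,1)\le3^{r/3}/\sqrt2$ for all integers $r\ge1$, the number of admissible $k_0$ is at most
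\[
\prod_{j<b}\max(n_j-1,1)\prod_{b\le j<e}n_j\le2^{-b/2}3^{n/3}\ll D^{-1/8}3^{n/3}.
\]
Summing over $E$, $D$ and $e$ gives $3^{n/3}2^{-\theta n/32+o(n)}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CL} T. Clokie, T. F. Lidbetter, A. Molina Lovett, J. Shallit and L. Witzman, {\em Computational aspects of sturdy and flimsy numbers}, arXiv:2002.02731.
\bibitem{DLS} C. Dartyge, F. Luca and P. St\u anic\u a, {\em On digit sums of multiples of an integer}, J. Number Theory 129 (2009), 2820--2830.
\bibitem{El} C. Elsholtz, {\em Almost all primes have a multiple of small Hamming weight}, Bull. Aust. Math. Soc. 94 (2016), 224--235.
\bibitem{FM} E. Fouvry and C. Mauduit, {\em Sommes des chiffres et nombres presque premiers}, Math. Ann. 305 (1996), 571--599.
\bibitem{FILS} H. Fredricksen, E. J. Ionascu, F. Luca and P. St\u anic\u a, {\em Minimal Niven numbers}, Acta Arith. 132 (2008), 135--159.
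\bibitem{G1} W. T. Gowers, B. Green, F. Manners and T. Tao, {\em On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549; arXiv:2311.05762.
\bibitem{G2} W. T. Gowers, B. Green, F. Manners and T. Tao, {\em Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.
\bibitem{ILM} E. J. Ionascu, F. Luca and T. Merino, {\em On the average value of the minimal Hamming multiple}, arXiv:2412.10839.
\bibitem{Sc} W. M. Schmidt, {\em The joint distribution of the digits of certain integer $s$-tuples}, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 605--622.
\bibitem{St} K. B. Stolarsky, {\em Integers whose multiples have anomalous digital frequencies}, Acta Arith. 38 (1980), 117--128.
\bibitem{Tao} T. Tao, {\em Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.
\end{thebibliography}
\end{document}
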